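\documentclass[10pt]{amsart}

\usepackage{amsmath,amssymb}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{Def}[theorem]{Definition}
\numberwithin{equation}{section}

\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Sph}{Sph}
\DeclareMathOperator{\Ker}{Ker}
\DeclareMathOperator{\cone}{cone}
\newcommand{\ev}{\mathrm{ev}}
\newcommand{\coev}{\mathrm{coev}}
\newcommand{\kk}{\mathbf{k}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\sB}{\mathcal{B}}
\newcommand{\sO}{\mathcal{O}}
\newcommand{\sS}{\mathcal{S}}
\newcommand{\sT}{\mathcal{T}}
\newcommand{\sX}{\mathcal{X}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}

\title[Two twists along spherical sequences]{A short proof of the classification of groups generated by two twists along spherical sequences}
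\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of Volkov's classification of the groups generated by two twists along spherical sequences, for all lengths and sphericities. The main tool is a pair of lower bounds for the total dimension of $\Hom^*(Z,T_XY\oplus T_X^{-1}Y)$, each of which expresses that a composition of two linear maps is zero. One of them settles the free case. Together they settle the types $A_2$, $B_2$ and $G_2$ by a single ping-pong argument, with no reduction to free subgroups. The two exceptional families of groups appear exactly when this argument has no starting point.
\end{abstract}

\maketitle

\section{Introduction}

Twists along spherical objects were introduced by Seidel and Thomas \cite{ST} as categorical counterparts of Dehn twists, and they are a basic source of autoequivalences of triangulated categories. Efimov \cite{Ef} extended the construction to spherical sequences, which are also known as exceptional cycles \cite{BPP}. The groups generated by two such twists were determined by Volkov \cite[Theorem 2.7]{V}. If there are nonzero morphisms between two inequivalent sequences, then the group is free, or is a central quotient of a braid group of type $A_2$, $B_2$ or $G_2$, or belongs to one of two exceptional families.

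The proof in \cite{V} rests on an estimate for the morphism spaces into $T_E^sE'$ for all $s\ne0$. It is obtained by an induction on the ranks of connecting morphisms, supported by a separate duality lemma. The three braid groups are then treated one at a time by passing to free subgroups. For $G_2$ this needs an additional freeness criterion for three twists and explicit presentations of iterated cones.

For spherical objects, parts of the theorem have other proofs. Following Ishida's argument for Dehn twists \cite{Ish}, Keating \cite{Kea} and Barbacovi and Kikuta \cite{BK} deduce freeness from a similar estimate, which they prove using modules over the graded dual numbers. Savelyeva \cite[Section 6]{Sav} gave a short proof of that estimate in K3 categories. Faithfulness for ADE-configurations of objects of sphericity different from $1$ was proved by Nordskova and Volkov \cite{NV}, extending \cite{ST,BT}. None of these works covers the types $B_2$ and $G_2$ or the exceptional groups, and we know of no proof of the whole theorem other than the original one.

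In this paper we prove the whole theorem from inequalities that involve only $T_X$ and $T_X^{-1}$ (Lemma \ref{ineq}). They follow from one long exact sequence and Serre duality. The free case is then immediate by convexity. In the braid cases we arrange $h=3$, $4$ or $6$ spherical sequences in a cycle. One summation by parts along this cycle gives ping-pong sets for the braid group itself, in the same way for all three types. We use only the standard properties of twists recalled in Section \ref{prelim}.

Several ingredients are taken from earlier work. Lemma \ref{zero} is known (see \cite[Section 3]{V}). The convexity in Lemma \ref{ineq}(3) is implicit in the proof of \cite[Lemma 3.3]{V}, and for Lagrangian spheres Lemma \ref{ineq}(4) is a case of \cite[Proposition 7.4]{Kea}. Our contribution is the direct common proof of these two inequalities and their use in the braid cases. The formulas in Lemma \ref{braid}, the splitting argument in Lemma \ref{start}, the identification of the exceptional groups and the final computation with the center follow \cite{V}; all of them are proved here. The generators $t_n$ are those of the dual braid monoid \cite{BKL,Bes}. The rule by which they move our ping-pong sets resembles the automata used for particular categories by Bapat, Deopurkar and Licata \cite{BDL} and by Heng \cite{Heng}, and in type $A_2$ it is a form of Conway's climbing lemma \cite{Con}.

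\section{Braid groups and twists along spherical sequences}\label{prelim}

The braid groups $\sB_A$, $\sB_B$ and $\sB_G$ of types $A_2$, $B_2$ and $G_2$ have generators $\sigma_1,\sigma_2$ and one relation $\sigma_1\sigma_2\sigma_1\cdots=\sigma_2\sigma_1\sigma_2\cdots$, with $h=3$, $4$ and $6$ letters on each side respectively. Put $\delta=\sigma_1\sigma_2$. The elements $\Delta_A=\delta^3$, $\Delta_B=\delta^2$ and $\Delta_G=\delta^3$ are central in the respective groups. The quotient of $\sB_A$ by the relation $\sigma_1^2=\sigma_2^2$ is denoted by $S_3^\ZZ$.

Let $\sT$ be an algebraic triangulated category over a field $\kk$. Autoequivalences are considered up to natural isomorphism. We write
$$\Hom^*(A,B)=\bigoplus_{l\in\ZZ}\Hom_\sT(A,B[l]),\qquad d(A,B)=\dim_\kk\Hom^*(A,B).$$
An object $A$ is \emph{twisting} if $d(A,B)$ and $d(B,A)$ are finite for all $B$. A \emph{Serre dual} of such an object is an object $\sS A$ with a linear form on $\Hom(A,\sS A)$ for which the composition pairing $\Hom(B,\sS A)\times\Hom(A,B)\to\kk$ is perfect for all $B$. Serre duals are unique up to isomorphism, so they are respected by autoequivalences. If $\sS A$ and $\sS B$ exist, then $\Hom(A,B)\cong\Hom(\sS A,\sS B)$.

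\begin{Def}
An \emph{$m$-spherical sequence of length $k$} is a family of twisting objects $X_i$ ($i\in\ZZ/k\ZZ$), pairwise nonisomorphic up to shift,\footnote{This is automatic unless $(m,k)=(0,2)$. In that case \cite{V} asks only that $X_0\not\cong X_1$, which makes no difference to Theorem \ref{main}. Indeed, if $X_1$ is a shift of $X_0$, then $\sS X_0\cong X_0$ and $\Hom^*(X_0,X_0)=\kk$. By duality a shift of $X_0$ is then a retract of every $B$ with $d(X_0,B)\ne0$, so the hypotheses of the theorem cannot hold.} with the following properties.
\begin{itemize}
\item One has $\sS X_i\cong X_{i+1}[m_i]$ for integers $m_i$ whose sum is $m$.
\item For $X=\bigoplus_iX_i$, the space $\Hom^*(X,X)$ has a basis formed by the identities of the $X_i$ and morphisms $f_i\colon X_i\to X_{i+1}[m_i]$. If $k=1$, then $f_0^2=0$.
\end{itemize}
We denote the sequence by $X$ and its length by $k_X$. Any object isomorphic to some $X_i[l]$ is called a \emph{component} of $X$.
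\end{Def}

The span $J_X$ of the $f_i$ contains all noninvertible morphisms between components of $X$, and $J_X^2=0$. Components have local endomorphism rings. Each of them has the form $\sS^pQ[q]$ for any fixed component $Q$, and
\begin{equation}\label{period}
\sS^pQ\cong Q[q]\iff (p,q)\in\ZZ\cdot(k,m).
\end{equation}
Thus two sequences $X$ and $Y$ with a common component have the same components. In this case we write $X\sim Y$. If $X\not\sim Y$, then no component of $X$ is a retract of a component of $Y$. We denote the set of equivalence classes by $\Sph_\sT$ and use the same letter for a sequence and its class.

The \emph{twist} $T_X$ is the cone of the evaluation morphism. We use the following standard facts \cite{ST,Ef,BPP}. The functor $T_X$ is an autoequivalence that depends only on the class of $X$, and for every object $A$ there are triangles
$$
\bigoplus_i\Hom^*(X_i,A)\otimes X_i\xrightarrow{\ev}A\to T_XA,\qquad
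T_X^{-1}A\to A\xrightarrow{\coev}\bigoplus_i\Hom^*(A,X_i)^\vee\otimes X_i,
$$
where $^\vee$ is the graded dual. For a component $Q$ of $X$ and a product $\Psi$ of twists and their inverses one has
\begin{equation}\label{twist}
T_XQ\cong\sS^{-1}Q[1],\qquad \Psi T_X\Psi^{-1}=T_{\Psi X}.
\end{equation}

From now on, $E$ is an $m$-spherical sequence of length $k$ and $E'$ is an $m'$-spherical sequence of length $k'$. We put $T=T_E$ and $T'=T_{E'}$, and denote by $G$ the group they generate. We say that $(E,E')$ has \emph{type} $r\in\{1,2,3\}$ if $k'=rk$, $m'=rm$ and $d(E,E')=rk$.

\begin{theorem}[Volkov]\label{main}
Suppose that $k\le k'$, $d(E,E')\ne0$ and $E\not\sim E'$.
\begin{enumerate}
\item Let $(E,E')$ have type $1$.
\begin{itemize}
\item If $3m\ne4k$ and $(m,k)\ne(2,3)$, then $G\cong\sB_A$.
\item If $3m=4k$, then $G\cong\sB_A/\langle\Delta_A^{tk/\gcd(k,3)}\rangle$ for some $t\in\ZZ$.
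\item If $(m,k)=(2,3)$, then $G\cong\sB_A$ or $G\cong S_3^\ZZ$.
\end{itemize}
\item Let $(E,E')$ have type $2$.
\begin{itemize}
\item If $2m\ne3k$ and $(m,k)\ne(1,2)$, then $G\cong\sB_B$.
\item If $2m=3k$, then $G\cong\sB_B/\langle\Delta_B^{2tk/\gcd(k-2,4)}\rangle$ for some $t\in\ZZ$.
\item If $(m,k)=(1,2)$, then $G\cong\sB_B$ or $G\cong(\ZZ\times\ZZ)/(2t,-2t)$ for some $t\in\ZZ$.
\end{itemize}
\item Let $(E,E')$ have type $3$.
\begin{itemize}
\item If $3m\ne5k$, then $G\cong\sB_G$.
\item If $3m=5k$, then $G\cong\sB_G/\langle\Delta_G^{tk}\rangle$ for some $t\in\ZZ$.
\end{itemize}
\item Otherwise $G$ is the free group on $T$ and $T'$.
\end{enumerate}
\end{theorem}

We assume the hypotheses of the theorem in the rest of the paper.

\section{Actions of the free group}

Let $X$ and $Y$ be spherical sequences. Serre duality gives $d(X_i,Y)=d(Y,X_{i+1})=d(X_{i+1},Y)$. Hence
\begin{equation}\label{dims}
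d(P,Y)=d(Y,P)=d(X,Y)/k_X\quad\text{for every component $P$ of $X$.}
\end{equation}
We set
$$\ip XY=\frac{d(X,Y)}{\sqrt{k_Xk_Y}},\qquad \lambda=\ip E{E'}.$$
This pairing on $\Sph_\sT$ is symmetric and invariant under autoequivalences, and $\ip XX=2$. In particular, $\ip XY>2$ implies $X\not\sim Y$.

\begin{lemma}\label{zero}
Let $X,Y,Z$ be spherical sequences with $X\not\sim Y$ and $Z\not\sim Y$. Then every composition $Z\to Y\to X\to Y$ of morphisms of arbitrary degrees is zero.
\end{lemma}

\begin{proof}
By Serre duality, a nonzero composition would extend to a nonzero composition $Y\to Z\to Y\to X\to Y$. Both halves of the latter lie in $J_Y$, because no component of $Y$ is a retract of a component of $Z$ or $X$. But $J_Y^2=0$.
\end{proof}

The next lemma contains all the estimates that we need.

\begin{lemma}\label{ineq}
Let $X,Y,Z$ be spherical sequences with $X\not\sim Y$, and put $c=\ip ZX\ip XY$. Then
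\begin{enumerate}
\item $\ip Z{T_X^{\pm1}Y}+\ip ZY\ge c$;
\item $\ip Y{T_X^{\pm1}Y}\ge\ip XY^2$;
\item $\ip Z{T_XY}+\ip Z{T_X^{-1}Y}\ge2\ip ZY$ if $Z\not\sim Y$;
\item $\ip Z{T_XY}+\ip Z{T_X^{-1}Y}\ge2c$ if $Z\not\sim X$.
\end{enumerate}
\end{lemma}

\begin{proof}
Since $\Hom^*(Y,X_i)^\vee\cong\Hom^*(X_i,\sS Y)$, the target of the coevaluation for $Y$ is also the source of the evaluation for $\sS Y$. So we have morphisms
$$H\xrightarrow{\ev}Y\xrightarrow{\coev}H'\xrightarrow{\ev}\sS Y$$
with cones $T_XY$, $T_X^{-1}Y[1]$ and $T_X\sS Y\sim T_XY$. The objects $H$ and $H'$ are sums of components of $X$. Apply $\Hom^*(Z,-)$, and divide all dimensions and ranks by $\sqrt{k_Yk_Z}$. By \eqref{dims}, the four spaces then have dimensions $c$, $\ip ZY$, $c$, $\ip ZY$. Let $\rho_1,\rho_2,\rho_3$ be the ranks of the three maps. The long exact sequence of a cone gives
$$
\ip Z{T_XY}=\ip ZY+c-2\rho_1,\qquad \ip Z{T_X^{-1}Y}=\ip ZY+c-2\rho_2,\qquad \rho_3=\rho_1.
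$$
Now (1) holds because $\rho_1,\rho_2\le\ip ZY$. If $Z=Y$, then the first map takes values in $J_Y$. Hence $\rho_1\le1$, which gives (2) since $\ip Y{T_X^{-1}Y}=\ip Y{T_XY}$.

If $Z\not\sim Y$, then the last two maps compose to zero by Lemma \ref{zero}. Hence $\rho_2+\rho_3\le c$, which is (3). If $Z\not\sim X$, then the first two maps compose to zero by the same lemma with $X$ and $Y$ interchanged. Hence $\rho_1+\rho_2\le\ip ZY$, which is (4).
\end{proof}

\begin{corollary}\label{free}
If $\lambda\ge2$, then $G$ is free on $T$ and $T'$.
\end{corollary}

\begin{proof}
Consider the disjoint subsets
$$\sX=\{Z\mid\ip Z{E'}>\ip ZE\ge2\},\qquad \sX'=\{Z\mid\ip ZE>\ip Z{E'}\ge2\}$$
of $\Sph_\sT$. For $Z\in\sX'$ put $x=\ip ZE=\ip{T^sZ}E$ and $y_s=\ip{T^sZ}{E'}=\ip Z{T^{-s}E'}$. Lemma \ref{ineq}(1) gives $y_{\pm1}\ge\lambda x-y_0>x>y_0\ge2$. Whenever $y_s>2$ we have $Z\not\sim T^{-s}E'$, and so $y_{s-1}+y_{s+1}\ge2y_s$ by Lemma \ref{ineq}(3). By induction, both $y_0,y_1,y_2,\dots$ and $y_0,y_{-1},y_{-2},\dots$ are increasing. Thus $T^s\sX'\subset\sX$ for $s\ne0$, and symmetrically $T'^s\sX\subset\sX'$.

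Both sets are nonempty, since $\ip{TE'}{E'}\ge\lambda^2>\lambda=\ip{TE'}E$ by Lemma \ref{ineq}(2). A nontrivial reduced word in $T,T'$ is conjugate to one that begins and ends with a nonzero power of $T$. Such a word maps $\sX'$ into $\sX$, so it is not the identity.
\end{proof}

\begin{proof}[Proof of item (4) of Theorem \ref{main}]
It suffices to show that $(E,E')$ has type $1$, $2$ or $3$ if $\lambda<2$. By \eqref{dims}, $\lambda^2$ is the product of the positive integers $d(E,E')/k\ge d(E,E')/k'$. So $\lambda<2$ forces $d(E,E')=k'=rk$ with $r\le3$. Choose components $P$ of $E$ and $Q$ of $E'$ with $\Hom(P,Q)\ne0$. Applying $\sS^{rk}$, we get $\Hom(P[rm],Q[m'])\ne0$. Since $d(E,Q)=1$, this implies $m'=rm$.
\end{proof}

\section{Actions of braid groups}

In this section $(E,E')$ has type $r\in\{1,2,3\}$. We denote the corresponding braid group by $\sB$ and its central element from Section \ref{prelim} by $\Delta$. With $h=3,4,6$ respectively, we have
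$$\lambda=\sqrt r=2\cos(\pi/h).$$
Put $\Phi=TT'$. We first establish the braid relation, using the octahedral axiom in the following form:
\begin{equation}\label{oct}
\text{if $A\xrightarrow fM\xrightarrow pA'$ and $B\xrightarrow gM\xrightarrow qB'$ are triangles, then $\cone(qf)\cong\cone(pg)$.}
\end{equation}

\begin{lemma}\label{braid}
There is a homomorphism $\gamma\colon\sB\to G$ with $\gamma(\sigma_1)=T$ and $\gamma(\sigma_2)=T'$. For every component $Q$ of $E'$ one has
$$
\gamma(\Delta)Q\cong\begin{cases}\sS^{-3}Q[4]&\text{if $r=1$,}\\ \sS^{k-2}Q[3-m]&\text{if $r=2$,}\\ \sS^{-3}Q[5]&\text{if $r=3$.}\end{cases}
$$
If $r=1$, then also $TT'E\sim E'$ and $T'TE'\sim E$.
\end{lemma}

\begin{proof}
By \eqref{dims} we have $d(E,Q)=1$. So the evaluation for $Q$ is a nonzero morphism $P\to Q$ from a single component $P$ of $E$. Put $Q_a=\sS^{ak}Q[-am]$ for $a\in\ZZ/r\ZZ$. These objects are shifts of distinct members of $E'$. Since $\sS^kP[-m]\cong P$, there are nonzero morphisms $P\to Q_a$. They form a basis of $\Hom^*(P,E')$, which has dimension $r$. Hence there are triangles
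$$U_a\to P\to Q_a,\qquad P\to\bigoplus_aQ_a\to P',$$
where $U_a=TQ_a[-1]$ and $P'=T'^{-1}P[1]$.

Let $C=\cone(P\to\bigoplus_{a\ne0}Q_a)$. By \eqref{oct} with $M=\bigoplus_aQ_a$, this is also the cone of $Q=Q_0\to P'$. The last morphism is nonzero, since $Q$ is not a retract of $P$. As $d(Q,T'^{-1}E)=d(T'Q,E)=1$, it is the coevaluation for the sequence $T'^{-1}E$. So \eqref{twist} gives $C\cong T'^{-1}T^{-1}T'Q[1]$, that is,
\begin{equation}\label{C}
\Phi C\cong\sS^{-1}Q[2].
\end{equation}

If $r=1$, then $C=P[1]$, and so $TT'P\cong\sS^{-1}Q[1]$. Interchanging $E$ and $E'$ and using a nonzero morphism $Q\to\sS P$, we also get $T'TQ\cong P[1]$. In particular $\Phi E\sim E'$, whence $\Phi T=T'\Phi$. This is the braid relation. It gives $\Phi^3Q=T'(TT')(T'T)T'Q\cong\sS^{-3}Q[4]$.

If $r=2$, then $C\cong TQ_1\cong\Phi\sS Q_1[-1]$, and so $\Phi^2Q_1\cong\sS^{-2}Q_0[3]$. Interchanging $Q_0$ and $Q_1$ gives the stated formula.

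Let $r=3$. Apply \eqref{oct} to the triangles $P\xrightarrow{\mathrm{diag}}P\oplus P\to P$ and $U_1\oplus U_2\to P\oplus P\to Q_1\oplus Q_2$. This gives $C\cong\cone(U_1\oplus U_2\to P)$, and we compute this cone by the argument dual to the one above. The morphisms $U_a\to P$ are nonzero, so they form a basis of $\Hom^*(TE',P)$. Hence there is a triangle $P''\to\bigoplus_aU_a\to P$ in which $P''=T_{TE'}P[-1]$ is a component of $\Phi E$. The morphism $P''\to U_0$ is nonzero, since $U_0$ is not a retract of $P$. As $d(\Phi E,U_0)=1$, it is the evaluation for $\Phi E$. By \eqref{oct} with $M=\bigoplus_aU_a$,
$$C\cong T_{\Phi E}U_0\cong\Phi^2T'^{-2}Q[-1]\cong\Phi^2\sS^2Q[-3].$$
Together with \eqref{C} this gives $\Phi^3Q\cong\sS^{-3}Q[5]$.

For $r=2,3$ we have obtained $\Phi^rE'\sim E'$. So $\Phi^r$ commutes with $T'$, which is the braid relation $(TT')^r=(T'T)^r$.
\end{proof}

Let $\sO\subset\Sph_\sT$ be the $G$-orbit of $E'$. The element $\Delta$ is central and fixes $E'$, so it acts trivially on $\sO$. Define $t_n\in\sB$ and $F_n\in\Sph_\sT$ for $n\in\ZZ$ by
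$$t_0=\sigma_1,\quad t_1=\sigma_2,\quad t_{n+2}=\delta^{-1}t_n\delta,\qquad F_0=E,\quad F_1=E',\quad F_{n+2}=\Phi^{-1}F_n.$$
Then $t_{n-1}t_n=\delta$ for all $n$, and $T_n:=\gamma(t_n)$ is the twist along $F_n$. It follows that
$$T_nF_{n+1}=T_{n-1}^{-1}F_{n-1}=F_{n-1}.$$
By induction, $F_n\ne F_{n+1}$ and $\ip{F_n}{F_{n+1}}=\lambda$ for all $n$. For $Z\in\sO$ put
$$u_n(Z)=\ip Z{F_n},\qquad e_n(Z)=u_{n-1}(Z)+u_{n+1}(Z)-\lambda u_n(Z).$$
We omit $Z$ when it is clear. By Lemma \ref{ineq}(1), all the $e_n$ are nonnegative.

The elements $t_n$ and the functions $u_n$ depend only on $n$ modulo $h$. For $t_n$ this holds because $t_h=t_0$ is the braid relation. For $u_n$ and even $h$ it holds because $\Phi^{h/2}=\gamma(\Delta)$ acts trivially on $\sO$. For $h=3$ the last assertion of Lemma \ref{braid} says that $F_{-2}=F_1$ and $F_{-1}=F_2$, so that $F_{n+3}=F_n$ for all $n$.

The numbers $c_i=\sin(i\pi/h)/\sin(\pi/h)$ satisfy $c_{i-1}+c_{i+1}=\lambda c_i$. Moreover $c_0=c_h=0$, $c_1=c_{h-1}=1$, and $c_i\ge1$ for $0<i<h$. Summation by parts therefore gives
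\begin{equation}\label{sum}
\sum_{i=1}^{h-1}c_ie_{j+i}=u_j+u_{j+h}=2u_j\qquad\text{for all $j$.}
\end{equation}
Our ping-pong sets are
$$\sX_n=\{Z\in\sO\mid u_{n+1}\ge u_{n-1}+\lambda u_n,\ \ u_{n-1}u_n>0,\ \ u_{n-1}+u_n>2\}\qquad(n\in\ZZ/h\ZZ).$$
Note that $\Phi\sX_n=\sX_{n-2}$. All congruences below are modulo $h$.

\begin{lemma}\label{pingpong}
\begin{enumerate}
\item If $Z\in\sX_n$, then $e_{n-1},e_n>0$, while $e_j=0$ and $u_j>2$ for $j\not\equiv n-1,n$. In particular, the $h$ sets $\sX_n$ are pairwise disjoint.
\item If $Z\in\sO$ satisfies $Z\ne F_j$, $e_j=0$, $u_ju_{j+1}>0$ and $u_j+u_{j+1}>2$, then $T_jZ\in\sX_j$.
\item If $j\not\equiv n-1$, then $T_j\sX_n\subset\sX_j$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) The first condition in the definition of $\sX_n$ says that $e_n\ge2u_{n-1}$. By \eqref{sum} for $j=n-1$, equality holds and $e_{n+1}=\dots=e_{n+h-2}=0$. Now \eqref{sum} for $j=n$ gives $e_{n-1}=2u_n$. For the remaining $j$ it gives $2u_j\ge e_{n-1}+e_n=2(u_{n-1}+u_n)>4$. The sets are disjoint because $h\ge3$, so that the set $\{n-1,n\}$ determines $n$ modulo $h$.

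(2) For any $Z\in\sO$ we have $u_{j-1}(T_jZ)=u_{j+1}(Z)$ and $u_j(T_jZ)=u_j(Z)$. So we only have to prove that
\begin{equation}\label{goal}
\ip Z{T_j^{-1}F_{j+1}}\ge u_{j+1}(Z)+\lambda u_j(Z).
\end{equation}
By Lemma \ref{ineq}(4) with $X=F_j$ and $Y=F_{j+1}$, the left side is at least $2\lambda u_j-u_{j-1}$. This equals the right side, since $e_j=0$.

(3) Let $Z\in\sX_n$. By (1), all the $u_i$ are positive. If $j\not\equiv n-1,n$, then $e_j=0$ and $u_j>2$, so (2) applies. If $j\equiv n$, then $u_{j+1}>2$, and again it remains to prove \eqref{goal}. Since $Z\ne F_{j+1}$, Lemma \ref{ineq}(3) shows that its left side is at least $2u_{n+1}-u_{n-1}\ge u_{n+1}+\lambda u_n$.
\end{proof}

\begin{corollary}\label{faithful}
If some $\sX_n$ is nonempty, then the kernel of the action of $\sB$ on $\sO$ is $\langle\Delta\rangle$.
\end{corollary}

\begin{proof}
All the $\sX_n$ are nonempty, since $T_{n+1}\sX_n\subset\sX_{n+1}$. We have $t_n^{-1}=t_{n+1}\delta^{-1}$, and conjugation by $\delta$ permutes the $t_n$. So every $g\in\sB$ can be written as $g=\delta^pt_{n_l}\cdots t_{n_1}$ with $p\in\ZZ$. Take $l$ minimal. Then $n_{i+1}\not\equiv n_i-1$ for all $i$, because $t_{n-1}t_n=\delta$.

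If $l>0$, then by Lemma \ref{pingpong}(3) the element $g$ maps both $\sX_{n_1}$ and $\sX_{n_1-1}$ into $\sX_{n_l-2p}$. So it does not act trivially. If $l=0$ and $g$ acts trivially, then $\sX_0=\sX_{-2p}$. Hence $h\mid2p$, which means that $g\in\langle\Delta\rangle$.
\end{proof}

It remains to find one element of one of the sets $\sX_n$. We call the pair $(E,E')$ \emph{exceptional} if $r=1$ and $T^2E'\sim E'$, or if $r=2$ and $TE'\sim E'$.

\begin{lemma}\label{start}
If $(E,E')$ is not exceptional, then $\sX_1$ is nonempty.
\end{lemma}

\begin{proof}
We find $Z$ satisfying the hypotheses of Lemma \ref{pingpong}(2) for $j=1$.

For $r\ge2$ take $Z=TE'=F_{-1}$. Then $u_{-1}=2$ and $u_{-2}=u_0=\lambda$. Since $F_1=T_0^{-1}Z$ and $F_{-3}=T_{-2}Z$, Lemma \ref{ineq}(2) gives $u_1,u_{-3}\ge\lambda^2=r$. Hence $e_0,e_{-2}\ge2$. These are the first and last terms of the sum \eqref{sum} for $j=-1$, which equals $4$. As $h\ge4$, we get $e_1=0$. Also $u_1\ge2$ and $u_2=\lambda(u_1-1)>0$. Finally, $Z\ne F_1$ holds by assumption if $r=2$, and because $u_1\ge3$ if $r=3$.

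For $r=1$ take $Z=T^2E'\ne F_1$. Recall that $TE'=F_2$. So $u_0=1$ and $u_2=\ip{TF_2}{TF_1}=1$, and it suffices to show that $u_1=2$. A component $R$ of $TE'$ lies in a triangle $P\to R\to TR$, where $P$ is a component of $E$. Since $d(E',P)=d(E',R)=1$, the number $u_1=d(E',TR)$ is $0$ or $2$.

Suppose that $u_1=0$. Let $f\colon P\to\sS P$ be a nonzero noninvertible morphism; it is unique up to a scalar. Let $Y$ be either $E'$ or $TE'$, and choose a nonzero morphism $P\to Q$ to a component of $Y$. By Serre duality, $f$ factors as $P\to Q\to\sS P$. The two factors are the evaluation and the coevaluation for $Q$, so the octahedral axiom gives a triangle $TQ\to\cone f\to T^{-1}Q[1]$. It splits, because $\ip{T^{-1}Y}{TY}=u_1=0$. Taking $Y=TE'$, we see that $\cone f$ has a component of $E'$ as a summand. Taking $Y=E'$, we see that it is the sum of a component of $TE'$ and a component of $T^{-1}E'$. Components have local endomorphism rings, so $TE'\sim E'$. This contradicts $F_2\ne F_1$.
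\end{proof}

\begin{lemma}\label{except}
Let $(E,E')$ be exceptional. If $r=1$, then $(m,k)=(2,3)$ and $G\cong S_3^\ZZ$. If $r=2$, then $(m,k)=(1,2)$ and $G\cong(\ZZ\times\ZZ)/(2t,-2t)$ for some $t\in\ZZ$.
\end{lemma}

\begin{proof}
Let $Q$ be any component of $E'$.

Suppose that $r=1$. By \eqref{twist}, $T^2$ commutes with $T'$. So it is central in $G$ and equals its conjugate $T'^2$. Thus $G$ is a quotient of $S_3^\ZZ$, and $\gamma(\Delta)=(TT'T)^2=T'^6$. Lemma \ref{braid} now gives $\sS^{-3}Q[4]\cong\sS^{-6}Q[6]$, and \eqref{period} gives $(m,k)=(2,3)$. The group $G$ acts on $\{F_0,F_1,F_2\}$ as the full symmetric group, since $T$ acts as a transposition and $\Phi$ as a $3$-cycle. As $S_3^\ZZ/\langle\sigma_2^2\rangle\cong S_3$, the kernel of $S_3^\ZZ\to G$ lies in $\langle\sigma_2^2\rangle$. It is trivial because $T'^3Q\cong Q[1]$, so that $T'$ has infinite order.

Suppose that $r=2$. By \eqref{twist}, $T$ and $T'$ commute. In the evaluation triangle $P\to Q\to TQ$ the second morphism is not invertible, and it is nonzero since $Q$ is not a retract of $P$. It joins two components of $E'$, so $TQ\cong\sS Q$. Hence
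$$T^aT'^bQ\cong\sS^{a-b}Q[b]\qquad\text{for all $a,b\in\ZZ$.}$$
For $a=b=2$, comparison with Lemma \ref{braid} gives $\sS^{k-2}Q\cong Q[m-1]$. By \eqref{period}, $(k-2,m-1)$ is a multiple of $(2k,2m)$. Since $|k-2|<2k$, we get $(m,k)=(1,2)$. If $T^aT'^b$ is the identity, then \eqref{period} gives $(a-b,-b)\in\ZZ\cdot(4,2)$, that is, $(a,b)\in\ZZ\cdot(2,-2)$. So the kernel of $\ZZ\times\ZZ\to G$ is generated by $(2t,-2t)$ for some $t$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Item (4) has been proved, and Lemma \ref{except} covers the exceptional pairs. For any other pair of type $r$, Lemma \ref{start} and Corollary \ref{faithful} give $\Ker\gamma=\langle\Delta^n\rangle$ for some $n\ge0$. If $n=0$, then $G\cong\sB$, which every case of the theorem allows.

Let $n>0$, and let $Q$ be a component of $E'$. By Lemma \ref{braid} we have $\gamma(\Delta)Q\cong\sS^pQ[-q]$, where $(p,q)$ is $(-3,-4)$, $(k-2,m-3)$ or $(-3,-5)$ for $r=1,2,3$ respectively. Since $\gamma(\Delta^n)Q\cong Q$, it follows from \eqref{period} that $pm=qk$ and $rk\mid np$. Explicitly:
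\begin{itemize}
\item if $r=1$, then $3m=4k$ and $k/\gcd(k,3)$ divides $n$;
\item if $r=2$, then $2m=3k$ and $2k/\gcd(k-2,2k)=2k/\gcd(k-2,4)$ divides $n$;
\item if $r=3$, then $3m=5k$ and $k$ divides $n$.
\end{itemize}
These are the central quotients listed in the theorem.
\end{proof}

\end{document}
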